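\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=2pt,topsep=2pt,label=(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\CC{\mathbb{C}}
\newcommand\af{\boldsymbol{a}}
\newcommand\tG{\widetilde{G}}
\newcommand\M{\mathcal{M}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\sss{\mathrm{ss}}
\newcommand\topic[1]{\smallskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title{Irreducible representations of Coxeter groups of $\af$-value one\\ with prescribed dihedral data}
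\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu classified the representations of a Coxeter group on which the generators act by reflections whose reflection vectors form a basis. We allow the $(-1)$-eigenspaces of the generators to have arbitrary finite dimensions. For every Coxeter group of finite rank, we determine exactly which data on the dihedral subgroups are realized by an irreducible representation of $\af$-value one. The representations realizing a given datum form a smooth irreducible variety. We compute the dimension of this variety and the degree of its general member. The results extend to Hecke algebras at every nonzero complex parameter.

\smallskip\noindent\textbf{Keywords:} Coxeter groups, A1-representations, quivers. \textbf{MSC 2020:} 20F55, 20C08, 16G20.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

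Let $(W,S)$ be a Coxeter system of finite rank with Coxeter matrix $(m_{st})$. For a complex representation $V$ of $W$, write $V_s$ for the $(-1)$-eigenspace of $s\in S$. Hu \cite[\S 3]{Hu21} proved that $V$ is annihilated by all Kazhdan--Lusztig elements $C_w$ with $\af(w)>1$ exactly when
\begin{equation*}\label{A1}
V_s\cap V_t=0\quad\text{whenever } s\ne t \text{ and } m_{st}<\infty. \tag{A1}
\end{equation*}
Such $V$ are called \emph{A1-representations}. For a connected Coxeter graph, the nontrivial irreducible ones are the irreducible representations attached to the second-highest two-sided cell.

The main theorem of \cite{Hu21} (see also \cite{Hu23a}) concerns the condition
\begin{equation*}\label{IR}
V=\bigoplus_{s\in S}V_s \tag{IR}
\end{equation*}
in the case where every $V_s$ is a line. These representations are classified by the isomorphism classes of the $\langle s,t\rangle$-modules $V_s\oplus V_t$, together with a character of $\operatorname{H}_1(\tG)$ for a graph $\tG$ determined by those classes. From this Hu obtains all irreducible A1-representations when the Coxeter graph is simply laced with at most one circuit. The later paper \cite{Hu23b} treats the same graphs.

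In this article the numbers $n_s=\dim V_s$ are arbitrary, and so is $(W,S)$. We call any $V$ satisfying \eqref{IR} an \emph{IR-representation}. For $s\neq t$, the operator $t-1$ restricts to a map $f_{ts}\colon V_s\to V_t$. The \emph{datum} $\delta$ of $V$ consists of the $n_s$ and the isomorphism classes of the pairs $(f_{ts},f_{st})$. If all $m_{st}$ are finite, it records the restrictions of $V$ to the dihedral subgroups, up to trivial summands. Put $d_{ts}=\rank f_{ts}$. For $e=\{s,t\}$, let $F_e$ be the operator on $V_s\oplus V_t$ formed by $f_{ts}$ and $f_{st}$, and put $r_e=\min_{u\in\CC}\rank(F_e-u)$.

Our main result is Theorem \ref{main}. Suppose some $n_s\ge2$. Then $\delta$ is the datum of an irreducible A1-representation if and only if $\tG$ is strongly connected,
\begin{equation*}\label{N}
\sum_{s\in I}n_s\le\sum_{e\subseteq I}r_e+\min\Bigl\{\sum_{s\in I,\,t\notin I}d_{st},\ \sum_{s\in I,\,t\notin I}d_{ts}\Bigr\}\quad\text{for all } I\subseteq S, \tag{N}
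\end{equation*}
and $\delta$ lies outside two explicit exceptional families. Hu's torus of characters is then replaced by a smooth irreducible variety of dimension $1-\ip\delta\delta$, for the bilinear form \eqref{form}. No semisimplicity is assumed when $m_{st}=\infty$.

In \S\ref{sec-red} we compute the degree of the general member of each variety (Theorem \ref{degree}). This also decides which data belong to an irreducible IR-representation. We show that finding the \emph{smallest} degree is NP-hard. Hecke algebras, including those at roots of unity, are treated in \S\ref{sec-hecke}, and \S\ref{sec-ex} contains examples. These results concern finite dimensional representations. For infinite dimensional ones we give only the translation into quivers of \S\ref{sec-back}.

That translation is essentially known. Dyer attached reflection representations to a path algebra with Chebyshev relations (see \cite{Pi}). Dimitrov, Paquette, Wehlau and Xu \cite{DPWX} identified such an algebra with the subregular $J$-ring. They determined when it has finitely many simple modules, and when their dimensions are bounded. Bondal and Zhdanovskiy \cite{BZ} relate the simply laced case to local systems on the graph. Recently Chen \cite{Ch} used the maps $f_{ts}$ to construct, for generic parameter, all representations of a Hecke algebra with $V_s\cap V_t=0$ for $s\ne t$. To our knowledge, neither the criterion nor the degree formula appears in these works.

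Two earlier results served as models for Theorem \ref{main}. Le Bruyn and Procesi \cite{LP} found the dimension vectors of simple representations of quivers without relations. Gerhardt \cite{Ge} found the tuples of conjugacy classes that topologically generate $\operatorname{SL}_n$. When all $F_e$ are diagonalizable, Le Bruyn's reduction of formally smooth algebras to an auxiliary quiver \cite{LB} offers another approach to the existence question. Theorem \ref{degree} is an analogue of Aomoto's index formula for universal covering trees (see \cite{BGM}). For $n_s=1$ and Hermitian weights, closely related questions are answered in \cite{LMST,Sp}.

\section{Preliminaries on quivers and graphs}

All vector spaces are complex. A \emph{general} point of an irreducible variety is a point of a suitable dense open subset. The letter $e$ always denotes a two-element subset of $S$, called a \emph{pair}.

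\topic{Systems.} A \emph{system} $X$ consists of vector spaces $X_s$ ($s\in S$) and linear maps $f_{ts}\colon X_s\to X_t$ ($s\ne t$). It is thus a representation of the complete quiver on $S$, and we have the usual notions of homomorphism, subsystem, quotient and simple system. The \emph{dual} $X^*$ has spaces $X_s^*$, and its map from $s$ to $t$ is the transpose of $f_{st}$. Systems are finite dimensional except in \S\ref{sec-back} and its Hecke algebra version.

For $e=\{s,t\}$, let $X_e=(X_s,X_t,f_{ts},f_{st})$ be the restriction of $X$ to $e$. Define $F_e(v_s,v_t)=(f_{st}v_t,f_{ts}v_s)$, and define $d_{ts}$ and $r_e$ as in the introduction.

\topic{Systems on two vertices.} By the Jordan form for a cyclic quiver, $X_e$ is uniquely a direct sum of the following indecomposable systems.
\begin{enumerate}
\item $J_l(z)$, for $l\ge1$ and $z\in\CC^\times$. Both spaces are $\CC^l$, one map is the identity, and the other is a Jordan block with eigenvalue $z$.
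\item The \emph{strings} $[s],[t],[st],[ts],[sts],\dots$. The letters of the word form a basis, each lying in the space it names. The operator $F_e$ sends each letter to the next and kills the last.
\end{enumerate}
The simple ones are $[s]$, $[t]$ and $J_1(z)$. For $u\ne0$, the number of summands of the form $J_l(u^2)$ is $\dim\ker(F_e-u)$. We write $[M,M']=\dim\Hom(M,M')$, and $M^\sss$ for the direct sum of the composition factors of $M$.

\begin{Lemma}\label{strings}
Suppose $F_e$ is nilpotent and $[s]$ is not a summand of $X_e$. Then $d_{st}+d_{ts}\ge\dim X_s$. If equality holds, every summand is $[t]$, $[st]$, $[ts]$ or $[sts]$, and so $f_{ts}f_{st}=0$.
\end{Lemma}

\begin{proof}
A string of length $l$ contributes $l-1$ to $d_{st}+d_{ts}$. Unless it is $[s]$, it contains the letter $s$ at most $l-1$ times, with equality only for the four listed words.
\end{proof}

\topic{Data and their graphs.} The \emph{datum} $\delta$ of a system $X$ consists of the numbers $n_s=\dim X_s$ and the isomorphism classes $\delta_e$ of the $X_e$. Direct sums define sums and multiples of data. The systems on the spaces $\CC^{n_s}$ with datum $\delta$ form a smooth irreducible variety
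\[
R(\delta)=\prod_e O_e,
\]
where $O_e$ is the $\GL_{n_s}\times\GL_{n_t}$-orbit of pairs of matrices of class $\delta_e$. Their isomorphism classes are the orbits of $\GL(n)=\prod_s\GL_{n_s}$ on $R(\delta)$. The simple systems form an open subset of $R(\delta)$.

The \emph{support} of $\delta$ is $\{s\mid n_s>0\}$, and $\delta$ is \emph{thin} if all $n_s\le1$. The graph $\tG=\tG(\delta)$ has the support as vertex set, and its edges are the pairs with $F_e\ne0$. We draw an arrow $s\to t$ if $f_{ts}\ne0$. We call $\tG$ \emph{strongly connected} if every vertex can be reached from every other along arrows. Circuits have length at least $3$. Trees and circuits refer to the undirected graph unless stated otherwise.

\section{Backgrounds on A1-representations}\label{sec-back}

We include short proofs of the known translation (compare \cite{BZ,Ch,DPWX,Pi}) in the form that we need. Put $C_s=s-1$ and $\lambda=2$, so that $C_s^2=-\lambda C_s$. The value of $\lambda$ will change in \S\ref{sec-hecke}.

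Let $U_0=1$, $U_1=x$ and $U_{k+1}=xU_k-U_{k-1}$. The roots of $U_{m-1}$ are the distinct numbers $2\cos(k\pi/m)$, $0<k<m$. A \emph{$W$-system} is a system such that $U_{m_{st}-1}(F_e)=0$ for every $e=\{s,t\}$ with $m_{st}<\infty$. The datum of a finite dimensional $W$-system is a \emph{$W$-datum}. So for $m=m_{st}<\infty$ the allowed summands of $\delta_e$ are $J_1(4\cos^2\frac{k\pi}m)$ with $1\le k<m/2$, and also $[s]$ and $[t]$ if $m$ is even. They correspond to the representations $\rho_k$, $\varepsilon_s$, $\varepsilon_t$ of \cite[\S2]{Hu21}.

Given operators $C_s$ on a space $V$ with $C_s^2=-\lambda C_s$, let $\Phi(V)$ be the system with spaces $V_s=C_sV$ and maps $f_{ts}=C_t|_{V_s}$.

\begin{Lemma}\label{relations}
The operators $1+C_s$ define an A1-representation of $W$ if and only if $\Phi(V)$ is a $W$-system.
\end{Lemma}

\begin{proof}
Fix $e=\{s,t\}$. In the group algebra of the infinite dihedral group on $s,t$, the Kazhdan--Lusztig elements \cite{KL} are $C_w=w+\sum_{\ell(y)<\ell(w)}(-1)^{\ell(w)-\ell(y)}y$. Let $w_k$ be the alternating word of length $k$ ending in $s$, and write $w_{k+1}=xw_k$ with $x\in e$. Then $C_{w_2}=C_tC_s$, and $C_{w_{k+1}}=C_xC_{w_k}-C_{w_{k-1}}$ for $k\ge2$. By induction,
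\[
C_{w_k}v=U_{k-1}(F_e)\,C_sv\qquad(v\in V).
\]
Hence $U_{m-1}(F_e)=0$ if and only if $C_w$ and $C_{w'}$ kill $V$, where $w,w'$ are the two words of length $m$. Since $C_w-C_{w'}=w-w'$, this says that the braid relation holds and that the antisymmetrizer of the finite dihedral group kills $V$. The latter means $V_s\cap V_t=0$.
\end{proof}

For a system $X$, put $V(X)=\bigoplus_sX_s$. Let $A=A_X$ be the operator on $V(X)$ given by
\begin{equation}\label{A}
(Av)_s=\lambda v_s-\sum_{t\ne s}f_{st}v_t .
\end{equation}
When all $n_s=1$, this is twice the matrix $A$ of \cite{Hu21}. Define $C_sv=-(Av)_s\in X_s$. Then $C_s^2=-\lambda C_s$, and $\ker A$ is the common kernel of the $C_s$. Put $L(X)=V(X)/\ker A$.

\begin{Proposition}\label{dictionary}
\leavevmode
\begin{enumerate}
\item $X\mapsto V(X)$ is an equivalence from $W$-systems to IR-representations.
\item $X\mapsto L(X)$ induces a bijection from isomorphism classes of simple $W$-systems to those of nontrivial irreducible A1-representations. Its inverse is $\Phi$.
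\item $V(X)$ is irreducible if and only if $X$ is simple and $\ker A=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
As $\lambda\ne0$, we have
\begin{equation}\label{nondeg}
C_sV(X)=X_s,\qquad X_s\cap\ker A=0.
\end{equation}
Thus $\Phi(V(X))=X\simeq\Phi(L(X))$, and Lemma \ref{relations} applies. For any $V$, summation is a homomorphism $V(\Phi(V))\to V$. It is bijective exactly when \eqref{IR} holds, and \eqref{IR} implies \eqref{A1}. This proves (1).

Let $X$ be simple and let $N\ne0$ be a subrepresentation of $L(X)$. If $v\notin\ker A$ represents an element of $N$, then some $C_sv$ is a nonzero element of $X_s$. By \eqref{nondeg}, $\Phi(N)\ne0$. So $\Phi(N)=X$ and $N=L(X)$.

Conversely, let $V$ be irreducible and nontrivial, and let $X'\ne0$ be a subsystem of $X=\Phi(V)$. Then $\sum_sX'_s$ is a subrepresentation, hence equals $V$. So $V_t=C_tV\subseteq X'_t$ for all $t$, and $X$ is simple. The surjection $V(X)\to V$ kills $\ker A$, because the $C_s$ have no common kernel on $V$. Hence $V\simeq L(X)$, which proves (2). Part (3) follows, since subsystems of $X$ and $\ker A$ give subrepresentations of $V(X)$.
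\end{proof}

\section{Classification of irreducible A1-representations}\label{sec-class}

By Proposition \ref{dictionary}, we must decide when $R(\delta)$ contains a simple system. We do so for all data, whether or not they are $W$-data.

\topic{A bilinear form.} For data $\beta,\gamma$ with dimensions $(b_s),(c_s)$, put
\begin{equation}\label{form}
\ip\beta\gamma=\sum_sb_sc_s-\sum_{e=\{s,t\}}\bigl(b_sc_s+b_tc_t-[\beta_e,\gamma_e]\bigr).
\end{equation}
We also write systems in place of their data. The form is biadditive, and $\ip\beta\gamma=\ip{\gamma^*}{\beta^*}$. A pair on which both data have zero maps contributes nothing. We have $\dim R(\delta)=\dim\GL(n)-\ip\delta\delta$. If $\delta$ is thin, then $\ip\delta\delta$ is the Euler characteristic of $\tG$.

\begin{Lemma}\label{basic}
For systems $X,X'$ we have $\dim\Hom(X,X')\ge\ip X{X'}$. For a subsystem $N\subseteq X'$ we have $\ip X{X'}\le\ip XN+\ip X{X'/N}$.
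\end{Lemma}

\begin{proof}
The term of \eqref{form} indexed by $e$ is the number of linear conditions that $e$ imposes on $\bigoplus_s\Hom(X_s,X'_s)$. The second claim follows from the left exactness of $\Hom(X_e,-)$.
\end{proof}

The next lemma adapts a dimension count of Schofield \cite{Sc}.

\begin{Lemma}\label{count}
For general $X\in R(\delta)$ and every datum $\beta$, the set of subsystems of $X$ with datum $\beta$ is empty or has dimension at most $\ip\beta\delta-\ip\beta\beta$. In particular, $\ip\beta\delta\ge\ip\beta\beta$ if $\beta$ is the datum of a subsystem. Dually, $\ip\delta\beta\ge\ip\beta\beta$ if $\beta$ is the datum of a quotient.
\end{Lemma}

\begin{proof}
Each $\delta_e$ has finitely many isomorphism classes of subsystems, so we may fix $\beta$ and assume that each $\beta_e$ embeds in $\delta_e$. Let $\mathrm{Gr}_s$ be the Grassmannian of $b_s$-dimensional subspaces of $\CC^{n_s}$, of dimension $g_s=b_s(n_s-b_s)$.

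The subsystems of $X_e$ of class $\beta_e$ are the injective homomorphisms $\beta_e\to X_e$ modulo $\operatorname{Aut}\beta_e$. They form a set of dimension $h_e=[\beta_e,\delta_e]-[\beta_e,\beta_e]$. So the incidence set in $O_e\times\mathrm{Gr}_s\times\mathrm{Gr}_t$ has dimension $\dim O_e+h_e$. By homogeneity, its fibres over $\mathrm{Gr}_s\times\mathrm{Gr}_t$ have dimension $\dim O_e+h_e-g_s-g_t$. Therefore the set of all $(X,N)$, with $N\subseteq X$ of datum $\beta$, has dimension
\[
\sum_sg_s+\sum_e(\dim O_e+h_e-g_s-g_t)=\dim R(\delta)+\ip\beta\delta-\ip\beta\beta .
\]
Now project to $R(\delta)$.
\end{proof}

\topic{Admissible data.} A nonzero datum is \emph{admissible} if $\tG$ is strongly connected and \eqref{N} holds. This property is preserved by duality.

For $I\subseteq S$ and numbers $u=(u_e)_{e\subseteq I}$, let $T(I,u)$ be the thin system with support $I$ in which both maps on $e$ equal $u_e$. Directly from \eqref{form},
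\begin{equation}\label{test}
\ip\delta{T(I,u)}=\sum_{s\in I}n_s-\sum_{e\subseteq I}\rank(F_e-u_e)-\sum_{s\in I,\,t\notin I}d_{st}.
\end{equation}
The formula for $\ip{T(I,u)}\delta$ is the same with $d_{ts}$ in place of $d_{st}$. So \eqref{N} says that all these numbers are $\le0$.

\begin{Lemma}\label{negative}
Suppose $\delta$ satisfies \eqref{N}. Then $\ip\delta\gamma\le0$ and $\ip\gamma\delta\le0$ for every datum $\gamma$. If $\ip\delta\gamma=0$ for some $\gamma$ with support $S$, then $\sum_sn_s=\sum_er_e$.
\end{Lemma}

\begin{proof}
Replacing every $\gamma_e$ by $\gamma_e^\sss$ does not decrease $\ip\delta\gamma$. Let $I_j=\{s\mid c_s\ge j\}$ for $j\ge1$. The class $\gamma_e^\sss$ has at most $\min(c_s,c_t)$ summands of the form $J_1(z)$. If the $j$-th of them is $J_1(z)$, put $u_e^j=\sqrt z$. For the remaining $j$ with $e\subseteq I_j$, put $u^j_e=0$. The new datum is that of $\bigoplus_jT(I_j,u^j)$, whence
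\[
\ip\delta\gamma\le\sum_j\ip\delta{T(I_j,u^j)}\le0 .
\]
The other inequality is dual. In the last situation $I_1=S$ and every term vanishes. So $\sum n_s=\sum\rank(F_e-u_e^1)\ge\sum r_e$, and \eqref{N} gives the reverse inequality.
\end{proof}

\begin{Lemma}\label{necessary}
The datum of a simple system $X$ has a strongly connected graph. It is admissible unless $X$ is thin and $\tG$ is a tree.
\end{Lemma}

\begin{proof}
The spaces at the vertices reachable from a given vertex form a subsystem, so $\tG$ is strongly connected. If $X$ is not thin, there is no nonzero homomorphism in either direction between $X$ and a thin system. Then \eqref{N} follows from Lemma \ref{basic}.

Let $X$ be thin and let $\tG$ contain a circuit. Then $r_e=1$ on each edge. It suffices to check \eqref{N} when $I$ spans a connected subgraph. This subgraph has at least $|I|-1$ edges. If it is all of $\tG$, it has at least $|I|$ edges. Otherwise one arrow enters it and one leaves it.
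\end{proof}

Call an edge $e$ \emph{scalar} if $F_e^2$ is a nonzero scalar. A datum is of \emph{circuit type} if $\tG$ is connected with exactly one circuit, every edge off the circuit is scalar, and the circuit can be labelled $(s_1,\dots,s_k,s_{k+1}=s_1)$ so that
\[
f_{s_is_{i+1}}f_{s_{i+1}s_i}\ \text{is a scalar, possibly zero, on } X_{s_i}\qquad(1\le i\le k).
\]
This property is also preserved by duality.

\begin{Lemma}\label{circuit}
If $\delta$ is of circuit type and $R(\delta)$ contains a simple system, then $\delta$ is thin.
\end{Lemma}

\begin{proof}
Put $x_i=f_{s_{i+1}s_i}$ and $y_i=f_{s_is_{i+1}}$. By strong connectivity, all $x_i$ are nonzero or all $y_i$ are nonzero. Duality interchanges these cases, so assume the first. Some point of $R(\delta)$ has every $x_i$ sending the first basis vector to the first basis vector. Hence a general point $X$ is simple and has $x_k\cdots x_1$ not nilpotent.

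Take an eigenvector $v_1$ of this product with nonzero eigenvalue, and put $v_{i+1}=x_iv_i$. The family of lines $\CC v_i$ is stable under the $x_i$, and under the $y_i$ because $y_ix_i$ is scalar. Transporting these lines along the scalar edges off the circuit gives a nonzero thin subsystem, which must be $X$.
\end{proof}

\topic{The case of equality.} The main step is to find when equality can hold in Lemma \ref{negative}.

\begin{Proposition}\label{key}
Let $\beta,\beta'$ be admissible data with the same support and $\ip\beta{\beta'}=0$. Then either both are of circuit type, or both are positive integer multiples of one datum $\beta_0$ whose graph is a tree and whose largest dimension is $2$.
\end{Proposition}

\begin{proof}
We may assume that the support is $S$. The symbols $b_s,f_{st},F_e,d_{st},r_e$ refer to $\beta$, and primed symbols refer to $\beta'$. The data $\beta'^*,\beta^*$ satisfy the same hypotheses, and ``dually'' refers to them. Let $\mu_e=b_s+b_t-r_e>0$ be the largest dimension of an eigenspace of $F_e$.

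\smallskip\emph{Step 1: one pair at a time.} By Lemma \ref{negative}, $\beta'$ maximizes $\ip\beta{-}$. So $\beta'_e$ maximizes $[\beta_e,-]$ among classes with the same dimensions, and hence so does $(\beta'_e)^\sss$. This and its dual give
\begin{equation}\label{summands}
[M,M'^{\,\sss}]=[M,M']=[M^\sss,M']
\end{equation}
for all summands $M$ of $\beta_e$ and $M'$ of $\beta'_e$.

Let $u\ne0$ be an eigenvalue of $F'_e$. The summand $J_1(u^2)$ of $(\beta'_e)^\sss$ can be replaced by any $T(e,u')$, so maximality gives $\dim\ker(F_e-u)=\mu_e$. The dual statement holds too. For $M=J_l(z)$ and $M'=J_{l'}(z)$, equation \eqref{summands} gives $l=l'$. This proves (a) below. Taking $M=[s]$ or $M'=[s]$ in \eqref{summands} proves (b).
\begin{enumerate}[label=(\alph*)]
\item There is a system $P_e$ of dimensions $(p_e,p_e)$ such that the summands of $\beta_e$ and $\beta'_e$ other than strings add up to $\mu_eP_e$ and $\mu'_eP_e$ respectively.
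\item Suppose $p_e=0$. If $[s]$ is a summand of $\beta_e$, then $f'_{ts}=0$. If $[s]$ is a summand of $\beta'_e$, then $f_{st}=0$.
\end{enumerate}
In particular $\beta$ and $\beta'$ have the same undirected graph $\tG$.

Call an edge \emph{solid} if $p_e>0$, and \emph{nilpotent} otherwise. On a nilpotent edge, $r_e=d_{st}+d_{ts}$. A \emph{flag} is $h=(s,e)$ with $e=\{s,t\}$ an edge, and its \emph{base} is $s$. A solid flag has \emph{defect} $\omega(h)=b_s-\mu_e\ge0$, so that
\begin{equation}\label{defect}
r_e=b_t+\omega(s,e).
\end{equation}
The defect vanishes exactly when $f_{st}f_{ts}$ is scalar. We shall use the following fact repeatedly.
\begin{enumerate}[label=(\alph*),start=3]
\item Suppose that deleting $e=\{s,t\}$ cuts off from $\tG$ a tree $B\ni t$ of solid edges, and that each edge of $B$ has defect zero at its endpoint nearer to $t$. Then $d_{st}=d_{ts}=b_t$, and all edges of $B$ are scalar. If $e$ is solid with $\omega(s,e)=0$, then $e$ is scalar too.
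\end{enumerate}
Indeed, by \eqref{defect}, condition \eqref{N} for $B$ reads $b_t\le\min(d_{st},d_{ts})$. If $\omega(s,e)=0$, it follows that $b_t\le b_s=\mu_e\le b_t$, so $e$ is scalar. The same argument applies to each edge of $B$.

\smallskip\emph{Step 2: clusters.} A \emph{cluster} is a connected component of the graph on $S$ formed by the solid edges. We claim that each cluster $\Gamma$ satisfies
\begin{equation}\label{balance}
\sum_{s\in\Gamma}b_s-\sum_{e\subseteq\Gamma\text{ solid}}r_e=\sum d_{st}=\sum d_{ts},
\end{equation}
where the last two sums run over the nilpotent flags $(s,\{s,t\})$ based in $\Gamma$. Pair $\beta$ in both orders with $T(\Gamma,u)$, where $u_e$ is a nonzero eigenvalue of $F_e$ on solid edges and is zero elsewhere. By \eqref{test}, the left side of \eqref{balance} is at most each of the other two. Adding either inequality over all clusters gives $\sum b_s\le\sum r_e$, which is an equality by Lemma \ref{negative}. The claim follows.

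Suppose $\Gamma$ contains a circuit of solid edges. Orient this circuit, and extend it to a spanning subgraph of $\Gamma$ by trees directed away from it. Each vertex is the head of exactly one chosen edge, so the left side of \eqref{balance} is $\le0$ by \eqref{defect}. It is therefore zero. Hence there are no nilpotent flags in $\Gamma$, the chosen edges are all the edges of $\tG$, and each has defect zero at its tail. By (c), $\beta$ is of circuit type. Dually, so is $\beta'$.

From now on every cluster is a tree. The \emph{branch} of a solid flag $(s,e)$ in $\Gamma$ is the component of $\Gamma-e$ not containing $s$. The flag \emph{points away} from the vertices outside its branch. For any $s_0\in\Gamma$, the left side of \eqref{balance} equals
\begin{equation}\label{rooted}
b_{s_0}-\sum\omega(h),
\end{equation}
where $h$ runs over the solid flags of $\Gamma$ pointing away from $s_0$.

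\smallskip\emph{Step 3: ends and terminals.} Call a solid flag $h=(s,e)$ an \emph{end} if $\omega(h)+\omega'(h)>0$, no nilpotent flag is based in its branch $B$, and $\omega=\omega'=0$ on all flags of $B$ pointing away from $s$. Then (c) applies to both data. So $b_s\ge b_t$, $b'_s\ge b'_t$, and the edges of $B$ are scalar.

Suppose $b'_s>b'_t$, so that $[s]$ is a summand of $(\beta'_e)^\sss$. Form a datum $\gamma$ from $\beta'$ as follows. Raise the dimensions on $B$ by one, and add a summand $P_{e'}$ on every edge $e'$ of $B$. On $e$, take $(\beta'_e)^\sss$ and replace one $[s]$ by a composition factor $J_1(z)$ of $P_e$. Keep zero maps on the non-edges. As $[\beta_e,[s]]=b_s-b_t$, formula \eqref{form} gives
\[
0\ge\ip\beta\gamma=\mu_e-(b_s-b_t).
\]
Together with the dual statement, this leaves two kinds of ends:
\begin{enumerate}[label=(\roman*)]
\item $b_s\ge b_t+\mu_e$ and $b'_s\ge b'_t+\mu'_e$;
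\item $b_s=b_t$ and $b'_s=b'_t$. Here $F_e$ and $F'_e$ are invertible by (c), so $\beta_e=\mu_eP_e$ and $\beta'_e=\mu'_eP_e$. Also $p_e\ge2$, since $\omega(h)+\omega'(h)>0$.
\end{enumerate}
In both cases $2\omega(h)\ge b_s$ and $2\omega'(h)\ge b'_s$. Moreover,
\begin{equation}\label{tightend}
2\omega(h)=b_s\ \Longrightarrow\ \beta_e=\begin{cases}\mu_e(P_e\oplus[s])&\text{in case (i),}\\ \mu_eP_e&\text{in case (ii),}\end{cases}\qquad\text{with }\mu_e=b_s/2 .
\end{equation}

A \emph{terminal} is an end or a nilpotent flag. Descending to smaller branches shows:
\begin{enumerate}[label=(\alph*),start=4]
\item A solid flag of positive defect is an end, or some terminal is based in its branch.
\end{enumerate}
By \eqref{balance}, \eqref{rooted} and (d), every cluster has a terminal. No terminal is based in the branch of an end $(s,e)$. Indeed, the only candidate is $(t,e)$, and if this were an end too, \eqref{balance} and \eqref{rooted} would give $b_s=\omega(s,e)$, which is false. So each end points away from the base of every terminal of its cluster.

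For a terminal $h=(s,\{s,t\})$ put $b(h)=b_s$. Put $\inn(h)=d_{st}$ and $\out(h)=d_{ts}$ if $h$ is nilpotent, and $\inn(h)=\out(h)=\omega(h)$ if $h$ is an end. Both $\inn(h)+\out(h)$ and $\inn'(h)+\out'(h)$ are positive. By \eqref{balance}, the sums of $\inn$ and of $\out$ over the terminals of $\Gamma$ have a common value $\kappa(\Gamma)>0$. By \eqref{rooted}, every terminal $h$ of $\Gamma$ satisfies
\begin{equation}\label{kappa}
b(h)=\kappa(\Gamma)+\sum\omega(\tilde h)\ge\kappa(\Gamma),
\end{equation}
where $\tilde h$ runs over the non-terminal flags of $\Gamma$ pointing away from the base of $h$. The same holds for $\beta'$. Finally, (b), Lemma \ref{strings} and the bounds for ends give
\begin{equation}\label{rule}
\begin{aligned}
\out'(h)>0&\ \Longrightarrow\ \inn(h)+\out(h)\ge b(h),\\
\inn(h)>0&\ \Longrightarrow\ \inn'(h)+\out'(h)\ge b'(h).
\end{aligned}
\end{equation}

\emph{Step 4: a cluster has at most two terminals.} Call a terminal $h$ an \emph{exit} if $\inn(h)=\out'(h)=0$. An exit is nilpotent. Let $\bar h$ be the other flag on its edge, based in a cluster $\bar\Gamma$. Then $\out(\bar h)=\inn'(\bar h)=0$, so $\inn(\bar h)$ and $\out'(\bar h)$ are positive. By \eqref{kappa} and \eqref{rule}, they are at least $\kappa(\bar\Gamma)$ and $\kappa'(\bar\Gamma)$ respectively. Hence $\kappa(\bar\Gamma)=\out(h)$, and all other terminals of $\bar\Gamma$ are exits. By induction, $\kappa\le\out(h)$ on every cluster reachable through $h$ along arrows of $\beta$. By strong connectivity this includes the cluster $\Gamma$ of $h$. Thus $\out(h)=\kappa(\Gamma)$, and a cluster has at most one exit.

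Suppose $\Gamma$ has three or more terminals. The sum of $\inn+\out$ over them is $2\kappa(\Gamma)$, so at most one has $\inn+\out\ge\kappa(\Gamma)$. By \eqref{kappa} and \eqref{rule}, exactly one terminal $h_0$ has $\out'>0$. Dually, exactly one terminal $h_1$ has $\inn>0$. If $h_0\ne h_1$, then \eqref{rule} gives $\inn'(h_1)\ge\kappa'(\Gamma)$, and a third terminal has $\inn'=\out'=0$, which is impossible. If $h_0=h_1$, then $\Gamma$ has two exits, which is also impossible.

Consequently the nilpotent edges join the clusters into a cycle or a path.

\smallskip\emph{Step 5: a cycle of clusters.} Now $\tG$ has exactly one circuit, and there are no ends. Orient the circuit. Let $e_1,\dots,e_k$ be the nilpotent edges in order, with indices modulo $k$, and let $\Gamma_j$ lie between $e_{j-1}$ and $e_j$. Let $x_j$ and $y_j$ be the ranks of the forward and backward maps on $e_j$. Then
\[
\kappa(\Gamma_j)=x_{j-1}+y_j=x_j+y_{j-1},
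\]
and likewise for $\beta'$. So $x'_j-y'_j$ is independent of $j$. Choose the orientation making it nonnegative, so that all $x'_j>0$. For the flag $h_j$ at the tail of $e_j$, \eqref{rule} and \eqref{kappa} give
\[
x_j+y_j\ge b(h_j)\ge\kappa(\Gamma_j)=x_j+y_{j-1}.
\]
Summing over $j$ shows that these are equalities.

Let $\{s,t\}$ be an edge of the circuit with tail $s$ and head $t$. If it is nilpotent, then $f_{ts}f_{st}=0$ by (b) and Lemma \ref{strings}. If it is solid and lies in $\Gamma_j$, its flag at $t$ points away from the base of $h_j$. That flag has defect zero by \eqref{kappa}, so $f_{ts}f_{st}$ is scalar. The edges off the circuit are scalar by \eqref{kappa} and (c). Thus $\beta$ is of circuit type, for the reverse orientation. Dually, $\beta'$ is of circuit type.

\smallskip\emph{Step 6: a path of clusters.} Now $\tG$ is a tree. Adding the second equality of \eqref{balance} over the clusters on one side of a nilpotent edge gives $d_{st}=d_{ts}$ on that edge. So $\inn=\out>0$ and $\inn'=\out'>0$ on all terminals, and \eqref{rule} gives $2\inn(h)\ge b(h)$.

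If $\Gamma$ has two terminals $h_1,h_2$, then
\[
2\kappa(\Gamma)=2\inn(h_1)+2\inn(h_2)\ge b(h_1)+b(h_2)\ge2\kappa(\Gamma).
\]
So $b(h_j)=\kappa(\Gamma)=2\inn(h_j)$ for $j=1,2$. By \eqref{kappa}, the edges on the path between the two bases are scalar. By (c), so are all other edges of $\Gamma$ that do not carry an end.

If $\Gamma$ has one terminal $h$, then $b(h)=\inn(h)$ by (d) and \eqref{kappa}. An end has $\omega(h)<b(h)$, so $h$ is nilpotent, and all edges of $\Gamma$ are scalar by (c). The neighbouring cluster has two terminals, since otherwise $F_e$ would be invertible on the edge of $h$.

It follows that $\inn$ takes a single value $x$ on all terminals, and that some cluster has two terminals. By \eqref{tightend}, $b_s=x$ on the clusters with one terminal and on the branches of ends of kind (i). Elsewhere $b_s=2x$. On a scalar edge $\beta_e=b_sP_e$. On the edge of an end, $\beta_e$ is given by \eqref{tightend} with $\mu_e=x$. A nilpotent edge has an endpoint $s$ with $b_s=2x$, and it has no simple summand by (b). By Lemma \ref{strings}, it carries $x([st]\oplus[ts])$ if $b_t=2x$, and $x[sts]$ if $b_t=x$.

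The same description holds for $\beta'$, with some $x'$ in place of $x$. Hence $\beta=x\beta_0$ and $\beta'=x'\beta_0$, with $\beta_0$ as stated.
\end{proof}

\topic{The classification.} We recall two standard facts \cite{LP,Lu}. The affine quotient by $\GL(n)$ of the space of all systems on the $\CC^{n_s}$ parametrizes the semisimple systems. The simple systems form a principal $\GL(n)/\CC^\times$-bundle over an open subset of this quotient.

Let $\M(\delta)$ be the image in this quotient of the simple systems in $R(\delta)$. For a nonzero $W$-datum $\delta$, Proposition \ref{dictionary} identifies $\M(\delta)$ with the set of isomorphism classes of irreducible A1-representations with datum $\delta$. Every nontrivial finite dimensional irreducible A1-representation lies in exactly one $\M(\delta)$.

\begin{Theorem}\label{main}
Let $\delta$ be a nonzero datum.
\begin{enumerate}
\item If $\delta$ is thin, the isomorphism classes of systems with datum $\delta$ correspond to the characters of $\operatorname{H}_1(\tG)$. All are simple if $\tG$ is strongly connected, and none is simple otherwise.
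\item If $\delta$ is not thin, then $\M(\delta)\ne\emptyset$ if and only if $\tG$ is strongly connected, \eqref{N} holds, and neither of the following occurs:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $\delta$ is of circuit type;
\item $\ip\delta\delta=0$ and $\max_sn_s\ge3$.
\end{enumerate}
\item If $\M(\delta)\neq\emptyset$, it is a smooth irreducible variety of dimension $1-\ip\delta\delta$. It is a point exactly when $\delta$ is thin and $\tG$ is a tree.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Orient the edges. For each edge, $O_e$ is a torsor under $\CC^\times$, and $\GL(n)$ acts on $R(\delta)$ through the coboundary map of $\tG$. So the orbits form a torsor under $\operatorname{H}^1(\tG,\CC^\times)=\Hom(\operatorname{H}_1(\tG),\CC^\times)$. Subsystems correspond to sets of vertices that no arrow leaves.

(3) The simple systems in $R(\delta)$ form a smooth irreducible invariant locally closed subvariety of the principal bundle above, of dimension $\dim\GL(n)-\ip\delta\delta$. This gives the first claim. The second follows from Lemmas \ref{necessary} and \ref{negative}.

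(2) \emph{Sufficiency.} Suppose $\delta$ is admissible and $\M(\delta)=\emptyset$. We show that (E1) or (E2) occurs. Take a general $X\in R(\delta)$, a simple subsystem $N$, and a maximal proper subsystem $N'\supseteq N$. Let $\beta$ and $\beta'$ be the data of $N$ and $X/N'$. Lemmas \ref{count} and \ref{negative} give
\[
\ip\beta\beta\le\ip\beta\delta\le0,\qquad\ip{\beta'}{\beta'}\le\ip\delta{\beta'}\le0 .
\]
A thin datum whose graph is a tree pairs with itself to $1$. So $\beta$ and $\beta'$ are admissible by Lemma \ref{necessary}. By Lemma \ref{basic},
\[
\ip\beta\beta\le\ip\beta\delta\le\ip\beta\beta+\ip\beta{N'/N}+\ip\beta{\beta'}.
\]
The last two terms are $\le0$. Hence $\ip\beta{\beta'}=0$ and $\ip\beta\delta=\ip\beta\beta$.

Suppose the support of $\beta$ is smaller than that of $\delta$. Then there are $s,t$ with $N_s\ne0$, $N_t=0$ and $f_{ts}\ne0$. Let $X^\circ$ be obtained from $X$ by replacing $f_{ts}$ with zero. Since $[N_e,X_e]=\dim N_s\cdot\dim\ker f_{ts}$ for $e=\{s,t\}$, we have $\ip N{X^\circ}>\ip NX=\ip NN$. But $N$ is still a subsystem of $X^\circ$, so Lemmas \ref{basic} and \ref{negative} give $\ip N{X^\circ}\le\ip NN$. This is a contradiction. Thus $\beta$, and dually $\beta'$, has the same support as $\delta$.

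Apply Proposition \ref{key} to $\beta,\beta'$. In its first case $\beta$ is thin by Lemma \ref{circuit}, and its graph has one circuit. In its second case $\beta$ and $\beta'$ are proportional. Either way $\ip\beta\beta=0$, so $\ip\beta\delta=0$. Now apply Proposition \ref{key} to $\beta,\delta$. Either (E1) occurs, or $\delta=x\beta_0$ and $\beta$ is a smaller multiple of $\beta_0$. In the latter case $\ip\delta\delta=0$ and $\max n_s=2x\ge4$, so (E2) occurs.

\emph{Necessity.} Suppose $\M(\delta)\ne\emptyset$. By Lemmas \ref{necessary} and \ref{circuit}, $\delta$ is admissible and (E1) does not occur. Suppose $\ip\delta\delta=0$. Proposition \ref{key} gives $\delta=x\beta_0$. The datum $\beta_0$ is admissible, since $n_s$, $d_{st}$ and $r_e$ all scale with $x$. It satisfies neither (E1) nor (E2). By sufficiency and (3), $\M(\beta_0)$ is a curve. Taking direct sums maps $\M(\beta_0)^x$, with finite fibres, into the image of $R(\delta)$ in the affine quotient. That image lies in the closure of the curve $\M(\delta)$. Hence $x=1$ and $\max n_s=2$.
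\end{proof}

\begin{Remark}\label{finite}
\leavevmode
\begin{enumerate}
\item When all $n_s=1$, part (1) and Proposition \ref{dictionary}(1) give Hu's classification \cite[\S4, \S7]{Hu21}.
\item Let $m_{st}<\infty$, and let $\mu_k$ ($k<m_{st}/2$) be the multiplicity of $\rho_k$ in the restriction to $\langle s,t\rangle$. With $d=\sum_k\mu_k$, the numbers in the theorem are $d_{st}=d_{ts}=d$ and
\[
r_e=\min\{2d,\ n_s+n_t-\max_k\mu_k\},\qquad[\delta_e,\delta_e]=(n_s-d)^2+(n_t-d)^2+\sum_k\mu_k^2 ,
\]
an empty maximum being $0$.
\end{enumerate}
\end{Remark}

\section{Reducibility and degrees}\label{sec-red}

The degree of $L(X)$ is $\sum_sn_s-\dim\ker A_X$. We now compute it for general $X\in R(\delta)$.

For $Y\subseteq S$, let $X^Y$ be obtained from $X$ by replacing the spaces $X_t$ ($t\in Y$) with zero, and let $\delta^Y$ be its datum. A \emph{null tree} is a thin system $T$ whose graph is a tree, such that $\ker A_T$ contains a vector that is nonzero at every vertex of the support. Define
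\begin{equation}\label{nu}
\nu(\delta)=\max\Bigl\{\sum_j\ip{T_j}{\delta^Y}-\sum_{t\in Y}\min\Bigl(n_t,\sum_{s\notin Y}d_{st}\Bigr)\Bigr\}.
\end{equation}
The maximum runs over all $Y\subseteq S$ and all families, possibly empty, of null trees $T_j$ with disjoint supports in $S\setminus Y$. The proof below shows that one may require each $(T_j)_e$ to embed in $\delta^Y_e$. This leaves finitely many isomorphism classes to examine.

\begin{Theorem}\label{degree}
Every $X\in R(\delta)$ satisfies $\dim\ker A_X\ge\nu(\delta)$, with equality for general $X$. Consequently, for a nonzero $W$-datum $\delta$:
\begin{enumerate}
\item if $\M(\delta)\ne\emptyset$, its general member has degree $\sum_sn_s-\nu(\delta)$, and no member has larger degree;
\item there is an irreducible IR-representation with datum $\delta$ if and only if $\M(\delta)\ne\emptyset$ and $\nu(\delta)=0$.
\end{enumerate}
\end{Theorem}

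\begin{proof}
For $t\in Y$ put $N_t=\bigcap_{s\notin Y}\ker f_{st}\subseteq X_t$. Its codimension is at most $\min(n_t,\sum_{s\notin Y}d_{st})$. Equality holds for general $X$, because these kernels can be moved independently within $R(\delta)$.

Let $a_j\in\ker A_{T_j}$ be nonzero at every vertex of $T_j$. Homomorphisms of systems intertwine the operators $A$. So evaluation at the $a_j$ embeds $\bigoplus_j\Hom(T_j,X^Y)\oplus\bigoplus_{t\in Y}N_t$ into the space of $v\in V(X)$ with $(Av)_s=0$ for all $s\notin Y$. The remaining equations impose at most $\sum_{t\in Y}n_t$ conditions. With Lemma \ref{basic}, this gives $\dim\ker A\ge\nu(\delta)$.

It remains to find one $X$ with $\dim\ker A\le\nu(\delta)$. For $P,Q\subseteq S$, let $A_{QP}\colon\bigoplus_PX_s\to\bigoplus_QX_s$ be the corresponding block of $A$. Choose $X$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item every $A_{QP}$ has the largest rank it takes on $R(\delta)$;
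\item for every $Y$, Lemma \ref{count} holds for $X^Y$, and the $N_t$ have their general codimension;
\item for distinct $s_1,\dots,s_k$ with $k\ge3$, the products $f_{s_1s_2}f_{s_2s_3}\cdots f_{s_ks_1}$ and $f_{s_1s_k}\cdots f_{s_3s_2}f_{s_2s_1}$ have no common nonzero eigenvalue.
\end{enumerate}
The first two hold for general $X$. For numbers $\theta_{st}$ with $\theta_{st}\theta_{ts}=1$, the \emph{twist} $X^\theta$ with maps $\theta_{st}f_{st}$ has the same datum as $X$. Twisting multiplies the two products in (G3) by mutually inverse nonconstant monomials in $\theta$. So a general twist of a general $X$ satisfies all three conditions.

Let $P$ be the set of $s$ at which some vector of $\ker A$ is nonzero. Let $K'$ be the left kernel of $A_{SP}$, and let $Q$ be the set of $s$ at which some covector of $K'$ is nonzero. Put $Y=S\setminus Q$ and $K=\ker A_{QP}\supseteq\ker A$. The blocks $A_{SP}$ and $A_{QP}$ have the same left kernel $K'$, and $\ker A_{SP}=\ker A$. Hence
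\begin{equation}\label{index}
\dim\ker A=\dim K-\sum_{t\in Y}n_t .
\end{equation}
We extend vectors and covectors by zero.

Fix $s\ne t$ and $\psi\in\operatorname{End}X_s$. Deform $X$ inside $R(\delta)$ by replacing $f_{st}$ and $f_{ts}$ with $\exp(\epsilon\psi)f_{st}$ and $f_{ts}\exp(-\epsilon\psi)$. By (G1) the rank of $A_{QP}$ is constant for small $\epsilon$, so each $v\in K$ deforms inside the kernel. Differentiating and applying $\xi\in K'$ gives $\xi_s\psi f_{st}v_t=\xi_tf_{ts}\psi v_s$. As $\psi$ is arbitrary,
\begin{equation}\label{first}
f_{st}v_t\otimes\xi_s=v_s\otimes\xi_tf_{ts}\qquad(v\in K,\ \xi\in K').
\end{equation}
Thus $f_{st}v_t=0$ for $s\in Q\setminus P$, and $\xi_tf_{ts}=0$ for $s\in P\setminus Q$. For $s\in D:=P\cap Q$ there are constants $c_{st}$, independent of $v$ and $\xi$, with
\begin{equation}\label{constants}
f_{st}v_t=c_{st}v_s,\qquad\xi_tf_{ts}=c_{st}\xi_s .
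\end{equation}
These constants vanish unless $t\in D$, and $(Av)_s=0$ gives $\sum_tc_{st}=\lambda$.

Let $T$ be the thin system with support $D$ and maps $c_{st}$, and let $T_j$ be its connected components. Each $v\in K$ defines a homomorphism $T\to X^Y$, injective for general $v$, and satisfies $v_t\in N_t$ for $t\in Y$. Therefore
\begin{equation}\label{upper}
\dim K\le\sum_j\dim\Hom(T_j,X^Y)+\sum_{t\in Y}\dim N_t .
\end{equation}

We claim that every $T_j$ is a null tree. Fix $v\in K$ and $\xi\in K'$ that are nonzero at each vertex of $D$. The vector $(1,\dots,1)$ lies in $\ker A_{T_j}$, and it spans this kernel. Indeed, for $a\in\ker A_{T_j}$ the vector $(a_sv_s)$ lies in $K$, and \eqref{constants} gives $a_s=a_t$ whenever $c_{st}\ne0$.

The system $T_j$ has no directed circuit. Otherwise, by \eqref{constants}, a nonzero number $c_{s_1s_2}\cdots c_{s_ks_1}$ would be an eigenvalue of both products in (G3), with right eigenvector $v_{s_1}$ and left eigenvector $\xi_{s_1}$ respectively. So only involutions contribute to the expansion of $\det A_{T_j}$, and this determinant remains zero under all twists. For $\theta$ near $1$, the kernels belonging to $T_j^\theta$ and $T_j^{1/\theta}$ therefore contain vectors $a$ and $a'$ near $(1,\dots,1)$.

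By \eqref{constants} and the two vanishing statements before it, $(a_sv_s)$ and $(a'_s\xi_s)$ lie in the kernel and the left kernel of the block $A_{QP}$ of $X^\theta$. Since $X^\theta$ still satisfies (G1), identity \eqref{first} holds for them. It gives
\[
\theta_{st}^2=\frac{a_s/a'_s}{a_t/a'_t}
\]
whenever $c_{st}\ne0$. Taking inverses, this holds in both directions on every edge of $T_j$. The product of the $\theta_{st}^2$ around any circuit of $T_j$ would then be $1$ for all $\theta$ near $1$. So there is no circuit, and the claim is proved.

The injective homomorphisms $T_j\to X^Y$ modulo scalars give a family of subsystems of dimension $\dim\Hom(T_j,X^Y)-1$. As $\ip{T_j}{T_j}=1$, condition (G2) yields $\dim\Hom(T_j,X^Y)\le\ip{T_j}{\delta^Y}$. Now \eqref{index}, \eqref{upper} and (G2) give $\dim\ker A\le\nu(\delta)$. Statements (1) and (2) follow from Proposition \ref{dictionary} and the irreducibility of $R(\delta)$.
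\end{proof}

The degree can drop on a closed subset of $\M(\delta)$. The next result shows that deciding how far it drops is hard, even for the representations of \cite{Hu21}.

\begin{Proposition}
Computing the smallest degree of a member of $\M(\delta)$ from $(W,S)$ and $\delta$ is NP-hard, already for right-angled $W$ and thin $\delta$.
\end{Proposition}

\begin{proof}
The \emph{minrank} of a graph $H$ is the least rank of a complex matrix, indexed by the vertices, with nonzero diagonal entries and with zeros at distinct non-adjacent vertices. Computing it is NP-hard \cite{Pe}. It is additive over components, so we may take $H$ connected.

Let $S$ consist of the vertices of $H$, together with two new vertices $y,y'$ for each ordered pair $(i,j)$ of adjacent vertices. Let $\delta$ be thin with support $S$ and with just the arrows $j\to y\to i$ and $j\to y'\to i$. Put $m_{st}=\infty$ on the edges of $\tG$ and $m_{st}=2$ on the other pairs. Then $\tG$ is strongly connected, so every $X\in R(\delta)$ is simple.

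Eliminate the new vertices from $A$ by a Schur complement. The result has diagonal entries $2$, and zeros at distinct non-adjacent vertices. Each other entry is a sum of two independent nonzero numbers, hence is arbitrary. So the smallest degree is $4|E(H)|+\operatorname{minrank}(H)$.
\end{proof}

\section{General situation: Hecke algebras}\label{sec-hecke}

Fix $q^{1/2}\in\CC^\times$. Let $\mathcal H$ be the Hecke algebra generated by elements $\widetilde T_s$ subject to the braid relations and $(\widetilde T_s-q^{1/2})(\widetilde T_s+q^{-1/2})=0$. Put $C_s=\widetilde T_s-q^{1/2}$ and $\lambda=q^{1/2}+q^{-1/2}$, so that again $C_s^2=-\lambda C_s$.

An \emph{A1-module} is a module killed by all $C_w$ with $\af(w)>1$. It is \emph{nontrivial} if some $C_s$ acts by a nonzero operator. It suffices to impose the A1 condition for the longest elements $w$ of the finite subgroups $\langle s,t\rangle$. This is shown by the induction at the end of \cite[\S3]{Hu21}, which uses only the multiplication formula for $C_sC_w$ and is independent of $q$. Define $\Phi$, $A$, $L(X)$ and $\nu(\delta)$ as before, with the new value of $\lambda$.

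\begin{Theorem}
Let $\delta$ be a nonzero $W$-datum. If $\lambda=0$, assume $\sum_sn_s\ge2$. Then the simple A1-modules of $\mathcal H$ with datum $\delta$ are parametrized by the variety $\M(\delta)$ of Theorem \ref{main}, which does not depend on $q$. If it is nonempty, its general member has degree $\sum_sn_s-\nu(\delta)$. Every nontrivial finite dimensional simple A1-module arises in this way.
\end{Theorem}

\begin{proof}
In the infinite dihedral case, $C_w=\widetilde T_w+\sum_{\ell(y)<\ell(w)}(-q^{1/2})^{\ell(w)-\ell(y)}\widetilde T_y$. These elements satisfy the same recursion as before, so Lemma \ref{relations} holds for $\mathcal H$. In particular $V(X)$ is an A1-module for every $W$-system $X$, since $\Phi(V(X))$ is a subsystem of $X$.

The proof of Proposition \ref{dictionary}(2) uses $\lambda\ne0$ only through \eqref{nondeg}. Let $\lambda=0$ and let $X$ be simple. If all its maps vanish, then $X$ is one dimensional and $L(X)=0$. Otherwise $(\sum_t\operatorname{im}f_{st})_s$ is a nonzero subsystem and $(\bigcap_t\ker f_{ts})_s$ is a proper one, so \eqref{nondeg} holds. Thus the bijection persists after the one dimensional systems are discarded. Section \ref{sec-class} does not involve $\lambda$, and the computation of $\dim\ker A$ in Theorem \ref{degree} is valid for every $\lambda$.
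\end{proof}

\section{Examples: from simply laced type to infinite labels}\label{sec-ex}

We return to $q^{1/2}=1$.

\begin{Example}
Let the Coxeter graph $G$ be connected and simply laced, and let $g$ be the rank of $\operatorname{H}_1(G)$. There is one nonzero $W$-datum $\delta_n$ for each $n\ge1$. It has all $n_s=n$ and all edges scalar, and $\ip{\delta_n}{\delta_n}=(1-g)n^2$.

Let $n\ge2$. If $g=0$ then \eqref{N} fails, and if $g=1$ then (E1) occurs, in agreement with \cite[\S8]{Hu21}. If $g\ge2$, then $\M(\delta_n)$ is nonempty of dimension $1+(g-1)n^2$, as the description by local systems \cite{BZ} also shows. By Theorem \ref{degree}, its general member has degree
\[
n\Bigl(|S|-\max_{Y\subseteq S}\bigl(\tau(G-Y)-|Y|\bigr)\Bigr).
\]
Here $\tau$ counts the components that are trees whose Cartan matrix kills a vector without zero coordinates. To see this, note that a null tree embedding in $\delta_n^Y$ on every pair is such a component, and contributes $n$ to \eqref{nu}. A vertex of $Y$ with no neighbour outside $Y$ may be dropped from $Y$, and each other vertex of $Y$ contributes $-n$.
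\end{Example}

\begin{Example}
Let $S=\{r,s,t\}$ with $m_{rs}=4$, $m_{st}=7$ and $m_{rt}=2$. A $W$-datum has $n_s=n_t=n=\mu_1+\mu_2+\mu_3$, where $\mu_k$ is the multiplicity of $\rho_k$ for $\langle s,t\rangle$. Let $a$ be the multiplicity of $\rho_1$ for $\langle r,s\rangle$, and let $n\ge2$. By Remark \ref{finite}, admissibility means
\[
n_r=a,\qquad\max_k\mu_k\le\min(a,n-a).
\]
Then $\ip\delta\delta=\sum\mu_k^2-2a(n-a)$. So the only exceptions are the data with $n\ge4$ in which $a$ and two of the $\mu_k$ equal $n/2$. Every other admissible datum gives a family of dimension $1+2a(n-a)-\sum\mu_k^2$.

This agrees with the known inequalities for $\mathbb Z/2*\mathbb Z/3$, as the Morita equivalences of \cite{DPWX} predict. No null tree embeds, because $4\cos^2\frac{k\pi}7\notin\{2,4\}$. Hence the general member is an IR-representation of degree $2n+a$.
\end{Example}

\begin{Example}
The exception (E1) is not confined to data with $\ip\delta\delta=0$. Let $S=\{s_1,s_2,s_3\}$ with all $m_{st}=\infty$ and all $n_s=2$. On $\{s_i,s_{i+1}\}$, with indices modulo $3$, take the class $[s_i]\oplus[s_{i+1}s_is_{i+1}]$. All $d_{st}$ equal $1$ and all $r_e$ equal $2$, so $\delta$ is admissible. Also $[\delta_e,\delta_e]=3$, so $\ip\delta\delta=-3$, and a parameter count suggests a four dimensional family. But $\delta$ is of circuit type, so $\M(\delta)$ is empty.
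\end{Example}

\end{document}
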